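\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{^{\varepsilon}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[The gap of a narrow waveguide with $\delta'$ traps]{A short proof of gap opening in a narrow Neumann waveguide with periodic $\delta'$ traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exner and Khrabustovskyi found the limit of the first spectral gap of a shrinking Neumann waveguide containing a periodic array of $\delta'$ traps. We derive their theorem from one Poincar\'e inequality and the min-max principle. The argument also gives two-sided bounds on the gap edges, with an error quadratic in the width of the guide.
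\end{abstract}

\keywords{periodic waveguides, $\delta'$ interaction, spectral gaps, Poincar\'e inequality, min-max principle}

\maketitle

\section{Introduction}

This note deals with the Neumann Laplacian on a cylinder of width and period of order $\eps$, perturbed by a $\delta'$ interaction on the boundaries of periodically placed traps. Exner and Khrabustovskyi \cite{EK15} proved that, for a suitably scaled coupling, a single spectral gap remains at bounded energies as $\eps\to0$, and they computed its limit in terms of the volume and the surface area of a trap. Our aim is to give a simpler proof of this theorem.

The original proof examines four problems on the period cell (Dirichlet, Neumann, periodic and antiperiodic), using approximations of eigenfunctions and convergence of resolvents. The closest later work is \cite{EK18}, where the same authors treat lattices in $\mathbb{R}^n$ with several traps per cell. There the four problems are compared with finite matrices by means of a lemma of Exner and Post \cite{EP05}, and the gap edges are located up to $\mathcal{O}(\eps)$. For quantum graphs, analogous results were obtained in \cite{BK15} through monotone convergence of forms, and in \cite{Kh20} through the same comparison lemma. Interfaces of this type are also covered by the general theory of operator estimates in \cite[Sec.~7.4]{CKS23}.

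We need no auxiliary Dirichlet or Neumann problems, no limit operators and no information about eigenfunctions. The idea is to subtract from a given function the step function having the same \emph{mean jump} across the trap boundary. The step function is controlled by the interaction term, with exactly the right constant. The difference obeys a Poincar\'e inequality, as if the cell had not been cut. One application of the Cauchy--Schwarz inequality combines these two facts and locates the gap edges up to $\mathcal{O}(\eps^2)$.

Several ingredients are borrowed. The step trial functions and the choice of the quasimomenta $0$ and $\pi$ come from \cite{EK15}. The upper bounds on the edges, and the observation that the interaction can be discarded when estimating the top of the second band, appear in \cite{EK18}. Poincar\'e inequalities involving mean jumps are familiar in finite element theory \cite{Br03}, and adding reciprocal eigenvalues to get a lower bound is in the spirit of Dunkerley's rule \cite{Du94} in the theory of vibrations.

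\section{Setting of the problem and main result}

Let $n\geq2$, let $\omega\subset\mathbb{R}^{n-1}$ be a bounded Lipschitz domain, and put $Y=\omega\times(-\frac12,\frac12)$. The trap is a Lipschitz domain $B$ with $\overline B\subset Y$. We write $S=\partial B$ and $F=Y\setminus\overline B$, and we take $F$ to be connected. Boundedness of $\omega$ and connectedness of $F$ are tacit in \cite{EK15}, where they enter through the compactness of the cell and the Poincar\'e inequality on $F$; see also Remark~\ref{rem-conn} below.

For $\eps>0$ the waveguide and the support of the interaction are
$$
\Omega\e=\eps\omega\times\mathbb{R},\qquad
\Gamma\e=\bigcup_{i\in\mathbb{Z}}\eps(S+ie_n),\qquad e_n=(0,\dots,0,1).
$$
Given $a\e>0$, let $\A\e$ be the self-adjoint operator in $L_2(\Omega\e)$ generated by the closed non-negative form
\begin{equation}\label{eta}
\eta\e[u]=\int_{\Omega\e\setminus\Gamma\e}|\nabla u|^2\,\D x
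+a\e\int_{\Gamma\e}|u_+-u_-|^2\,\D s,
\qquad u\in H^1(\Omega\e\setminus\Gamma\e),
\end{equation}
where $u_+$ and $u_-$ are the traces from outside and from inside the traps. The coupling is scaled so that
\begin{equation}\label{a}
\lim_{\eps\to0}\frac{a\e}{\eps}=a>0.
\end{equation}
With $|\cdot|$ standing for volume or surface area, as appropriate, we set
$$
\alpha=\frac{a|S|}{|B|},\qquad
\beta=\frac{a|S|}{|B|}\,\frac{|Y|}{|Y|-|B|},
$$
so that $\alpha<\beta$. Replacing $a$ by $a\e/\eps$ in these formulae we obtain numbers $\hat\alpha\e$ and $\hat\beta\e$, which by \eqref{a} tend to $\alpha$ and $\beta$.

The first assertion below is the main theorem of \cite{EK15}. The second one is a by-product of the proof.

\begin{theorem}\label{th1}
For every $L>0$ and all sufficiently small $\eps$ one has
\begin{equation}\label{main1}
\sigma(\A\e)\cap[0,L]=[0,L]\setminus(\alpha\e,\beta\e),
\end{equation}
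where
\begin{equation}\label{main2}
\lim_{\eps\to0}\alpha\e=\alpha,\qquad\lim_{\eps\to0}\beta\e=\beta.
\end{equation}
More precisely, there is a constant $C$, depending only on $Y$ and $B$, such that \eqref{main1} holds whenever $CL\eps^2\leq1$, and
\begin{equation}\label{main3}
\frac1{\hat\alpha\e}\leq\frac1{\alpha\e}\leq\frac1{\hat\alpha\e}+C\eps^2,
\qquad
\frac1{\hat\beta\e}\leq\frac1{\beta\e}\leq\frac1{\hat\beta\e}+C\eps^2.
\end{equation}
\end{theorem}

\section{Proof of Theorem \ref{th1}}

We work on the fixed cell $Y$. Let $\|\cdot\|$ be the norm of $L_2(Y)$ and let $\HH=H^1(B)\oplus H^1(F)$; gradients are always taken in $B$ and $F$ separately. For $\phi\in[0,2\pi)$ we put
$$
\HH_\phi=\left\{u\in\HH:\ u(\cdot,\tfrac12)=e^{i\phi}u(\cdot,-\tfrac12)\ \text{on }\omega\right\}.
$$
After the unitary dilation $u\mapsto\eps^{n/2}u(\eps\,\cdot)$, the contribution of one cell to \eqref{eta} is
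$$
q[u]=\eps^{-2}\|\nabla u\|^2+\frac{a\e}{\eps}\int_S|u_+-u_-|^2\,\D s .
$$
The restriction of $q$ to $\HH_\phi$ generates an operator with compact resolvent. Its eigenvalues $\lambda_1^\phi\leq\lambda_2^\phi\leq\dots$, whose dependence on $\eps$ we do not display, are given by the min-max principle,
\begin{equation}\label{minmax}
\lambda_k^\phi=\min_{\substack{V\subset\HH_\phi\\ \dim V=k}}\ \max_{u\in V\setminus\{0\}}\frac{q[u]}{\|u\|^2}.
\end{equation}
Like the earlier proofs, ours starts from the standard Floquet--Bloch description of the spectrum \cite{Ku93,RS78}:
\begin{equation}\label{floquet}
\sigma(\A\e)=\bigcup_{k\geq1}I_k,\quad\text{where each }
I_k=\{\lambda_k^\phi:\ \phi\in[0,2\pi)\}\text{ is a compact interval.}
\end{equation}

We introduce the mean jump $J$, a bounded linear functional on $\HH$, and a constant $\kappa$:
$$
Ju=\frac1{|S|}\int_S(u_--u_+)\,\D s,\qquad \kappa=\frac{a\e|S|}{\eps}.
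$$
By the Cauchy--Schwarz inequality on $S$,
\begin{equation}\label{jump}
q[u]\geq\kappa|Ju|^2+\eps^{-2}\|\nabla u\|^2,\qquad u\in\HH,
\end{equation}
with equality if $u$ is a \emph{step function}, that is, constant on $B$ and on $F$. Two step functions with unit jump will be used: the indicator $\one_B$, which lies in every $\HH_\phi$, and $\chi=\one_B-|B|/|Y|$, which lies in $\HH_0$ and has zero mean. Since $\|\one_B\|^2=|B|$ and $\|\chi\|^2=|B|(1-|B|/|Y|)$, we have
\begin{equation}\label{hats}
\hat\alpha\e=\frac{\kappa}{\|\one_B\|^2},\qquad
\hat\beta\e=\frac{\kappa}{\|\chi\|^2}.
\end{equation}

The first lemma is the Poincar\'e inequality mentioned in the introduction. It does not involve $\eps$, and it fixes the constant $C$ of the theorem.

\begin{lemma}\label{lm1}
There is $C>0$, depending only on $Y$ and $B$, such that
$$
\|w\|^2\leq C\|\nabla w\|^2
$$
for all $w\in\HH$ with $Jw=0$ that satisfy either $w\in\HH_\pi$ or $\int_Yw\,\D x=0$.
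\end{lemma}

\begin{proof}
Each alternative, together with $Jw=0$, defines a closed subspace $W$ of $\HH$. If the inequality failed on $W$, there would be $w_j\in W$ with $\|w_j\|=1$ and $\|\nabla w_j\|\to0$. By Rellich's theorem a subsequence converges in $L_2(Y)$, and hence in $\HH$, to some $w\in W$ with $\|w\|=1$ and $\nabla w=0$. As $B$ and $F$ are connected, $w$ is a step function, and $Jw=0$ makes it constant on $Y$. But a constant which is antiperiodic or has zero mean vanishes, a contradiction.
\end{proof}

Next we allow an arbitrary mean jump.

\begin{lemma}\label{lm2}
One has
\begin{align}
\|u\|^2&\leq\bigl(1/\hat\alpha\e+C\eps^2\bigr)\,q[u]&&\text{if }u\in\HH_\pi,\label{low1}\\
\|u\|^2&\leq\bigl(1/\hat\beta\e+C\eps^2\bigr)\,q[u]&&\text{if }u\in\HH\text{ and }\textstyle\int_Yu\,\D x=0.\label{low2}
\end{align}
\end{lemma}

\begin{proof}
Let $g=\one_B$ in the first case and $g=\chi$ in the second. The function $w=u-(Ju)g$ satisfies the hypotheses of Lemma~\ref{lm1}, and $\nabla w=\nabla u$. Therefore
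$$
\|u\|\leq\|g\|\,|Ju|+\sqrt C\,\|\nabla u\|
\leq\left(\frac{\|g\|^2}{\kappa}+C\eps^2\right)^{1/2}
\Bigl(\kappa|Ju|^2+\eps^{-2}\|\nabla u\|^2\Bigr)^{1/2}
$$
by the Cauchy--Schwarz inequality in $\mathbb{R}^2$. It remains to use \eqref{jump} and \eqref{hats}.
\end{proof}

The theorem is now read off from \eqref{minmax}. Constants belong to $\HH_0$, so $\lambda_1^0=0$, and the first two bands can be written as
$$
I_1=[0,\alpha\e],\qquad I_2=[\beta\e,\gamma\e].
$$

\smallskip\noindent\emph{The edge $\alpha\e$.}
The trial function $\one_B$ gives $\lambda_1^\phi\leq\hat\alpha\e$ for every $\phi$, while \eqref{low1} bounds $\lambda_1^\pi$ from below. Thus
$$
\bigl(1/\hat\alpha\e+C\eps^2\bigr)^{-1}\leq\lambda_1^\pi\leq\alpha\e\leq\hat\alpha\e.
$$

\smallskip\noindent\emph{The edge $\beta\e$.}
On the span of the orthogonal functions $1,\chi\in\HH_0$ we have $q[c+d\chi]=\kappa|d|^2\leq\hat\beta\e\|c+d\chi\|^2$, so $\lambda_2^0\leq\hat\beta\e$. On the other hand, every two-dimensional subspace of $\HH$ contains a nonzero function with zero mean, so \eqref{low2} bounds $\lambda_2^\phi$ from below for all $\phi$ at once. Thus
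$$
\bigl(1/\hat\beta\e+C\eps^2\bigr)^{-1}\leq\beta\e\leq\lambda_2^0\leq\hat\beta\e.
$$

\smallskip\noindent\emph{The edge $\gamma\e$.}
Every two-dimensional subspace of $\HH_\pi$ contains a nonzero $u$ with $Ju=0$, and for it Lemma~\ref{lm1} gives $\|u\|^2\leq C\eps^2q[u]$. Thus
$$
\gamma\e\geq\lambda_2^\pi\geq(C\eps^2)^{-1}.
$$

The first two estimates are \eqref{main3}, and they imply \eqref{main2}. Finally, $I_k\subset[\beta\e,\infty)$ for all $k\geq2$, so \eqref{floquet} yields
$$
[0,\alpha\e]\cup[\beta\e,\gamma\e]\subset\sigma(\A\e)\subset[0,\alpha\e]\cup[\beta\e,\infty).
$$
If $CL\eps^2\leq1$, then $\gamma\e\geq L$ and \eqref{main1} follows. This completes the proof of Theorem~\ref{th1}.\qed

\begin{remark}\label{rem-conn}
The connectedness of $F$ is not a restriction imposed by our method: without it the statement is false. To see this, let $B=B_R\setminus\overline{B_r}$ be the shell between two concentric balls, with $\overline{B_R}\subset Y$ and $0<r<R|B_R|/|Y|$. The trial function $\one_{B_R}$ shows that
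$$
\limsup_{\eps\to0}\,\max I_1\leq an/R<\alpha.
$$
Now take $u\in\HH$ with zero mean and remove its mean jumps across both spheres by subtracting multiples of $\one_{B_\rho}-|B_\rho|/|Y|$, $\rho\in\{r,R\}$. The proof of Lemma~\ref{lm1} applies to the difference, and the computation in Lemma~\ref{lm2}, now with three terms, gives
$$
\limsup_{\eps\to0}\frac1{\min I_2}
\leq\sum_{\rho\in\{r,R\}}\frac{\rho}{an}\left(1-\frac{|B_\rho|}{|Y|}\right)<\frac{R}{an}.
$$
Hence a fixed subinterval of $(an/R,\alpha)$ is free of spectrum for all small $\eps$, which is incompatible with \eqref{main1}--\eqref{main2}.
\end{remark}

\end{document}
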